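# Recursive Relations and a Minimal Color Basis for General Quiver Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the tree amplitudes of an arbitrary quiver gauge theory with any number of quark pairs. We give an explicit color decomposition into subamplitudes labeled by trees of cyclic orderings, and prove that no decomposition valid for all representations is shorter. For $k$ bifundamental pairs and $n$ legs, it can be exponentially smaller than the known basis of $(n-2)!/k!$ amplitudes. The subamplitudes obey a closed BCFW relation with unit coefficients and at most $2(n-3)+(n-3)^2/4$ configurations, for every quiver and every $k$. We solve this relation for the MHV amplitudes, work out a 6-point example, and prove the CSW rules for all helicities. The construction extends to abelian factors and to matter charged under more than two groups.

## 1. Introduction

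The BCFW recursion [1] and the CSW rules [2] have led to closed formulas for large classes of color-ordered tree amplitudes [3]. For a product gauge group, one still has to decide which subamplitudes are needed and how to compute them without summing over many orderings. Two lines of work bear on this question.

The first treats product groups directly. Park and Sim [4] proposed recursive relations and CSW rules for $SU(N_1)\times SU(N_2)$ with one bifundamental pair. Their recursion has at most $2(n-3)$ configurations, and they checked it for MHV amplitudes and through seven points. Their subamplitude is a sum over order preserving permutations (OPP) of single-group amplitudes [5]. By the Kleiss–Kuijf relation [6], it is therefore one planar amplitude up to a sign, and is covered by [3]. Amplitudes with photons and one or two fermion pairs were studied in [7].

The second treats many quark pairs. Melia [8] found a basis of $(n-2)!/k!$ planar amplitudes for $k$ pairs. The color factors were found by Johansson and Ochirov and proved by Melia [9]. Ochirov and Page [10] gave other bases of the same size. The decomposition holds for any gauge group and has recently been implemented in that generality [11]. For a product group, however, its color factors are in general linearly dependent. With one pair this dependence is the OPP invariance. To our knowledge it has not been resolved for an arbitrary number of pairs.

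In this paper we prove three statements for every quiver and every number of pairs.

**(I)** The full amplitude has the explicit decomposition (3.6), over a set $\mathcal B$ of trees of cyclic orderings.

**(II)** No decomposition with constant color factors that holds for all representations has fewer than $|\mathcal B|$ terms. For $k$ pairs charged under two groups, with $n_1$ and $n_2$ gluons,
$$
|\mathcal B|=\frac{(n-2)!}{k!}\,\frac{(k)_{n_1}(k)_{n_2}}{(k)_{n_1+n_2}},\qquad (k)_p=k(k+1)\cdots(k+p-1). \tag{1.1}
$$

**(III)** The subamplitudes obey the closed recursion (3.7), with at most $2(n-3)+(n-3)^2/4$ configurations at each step.

For $k=1$ we recover the subamplitudes and the bound $2(n-3)$ of [4]. For $n_2=0$ we recover Melia's count. For fixed $k$ and $n_1=n_2$, the second factor in (1.1) falls as $4^{-n_1}$ times a power of $n_1$.

Several of our tools are known. Cyclic words joined into trees by $U(1)$ gluons appear in [12], and color-dressed recursion appears in [13]. The operations on words are standard for free Lie algebras, and our first-item rule is a form of Lazard elimination [14]. The proof of the CSW rules follows the method of [15].

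Section 2 reviews the BCFW relation, and section 3 gives the decomposition and the recursion. Sections 4, 5 and 6 treat the MHV amplitudes, a 6-point amplitude and the CSW rules. The counting and the proofs of (I) and (II) are in the appendices.

We use the following conventions.

1. All particles are massless and outgoing, momenta are generic, and only gauge interactions are present.
2. There are $k\ge1$ fermion *lines* of distinct flavors. Identical flavors are obtained by antisymmetrizing over pairings.
3. Line $j$ joins a quark $q_j^-$ to an antiquark $\bar q_j^+$ and carries any representation $\rho_j$. The opposite helicities correspond to the conjugate representation. Its external color vectors are $\bar v_j$ and $v_j$.
4. An *item* is a line or an external gluon. The set of items charged under the factor $G_a$ is $X_a$.
5. In a *quiver* theory the $G_a$ are simple and each line is charged under at most two of them. Section 3.5 removes both restrictions.
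6. Couplings are absorbed into the generators $t^A$, and $A$ runs over all factors.

## 2. BCFW Recursive Relations

We write $(p_i+p_j)^2=\langle ij\rangle[ij]$, $s_{ijk}=(p_i+p_j+p_k)^2$ and $\langle i|\sum_r p_r|j]=\sum_r\langle ir\rangle[rj]$. States are normalized so that a cut propagator gives $1/P^2$, with the same spinor $\lambda_P$ at both ends. The 3-point amplitudes are
$$
\begin{aligned}
A(1^-2^-3^+)&=\frac{\langle12\rangle^3}{\langle23\rangle\langle31\rangle},&
A(q,x^-,\bar q)&=\frac{\langle qx\rangle^2}{\langle q\bar q\rangle},\\
A(1^+2^+3^-)&=\frac{[12]^3}{[23][31]},&
A(q,x^+,\bar q)&=\frac{[x\bar q]^2}{[\bar qq]}.
\end{aligned}\tag{2.1}
$$
Apart from the second row, tree amplitudes with fewer than two negative-helicity legs vanish [5].

Choose reference legs $l^-$ and $m^+$ that are not the two ends of one line, and shift
$$
\tilde\lambda_l\to\tilde\lambda_l-z\tilde\lambda_m,\qquad \lambda_m\to\lambda_m+z\lambda_l. \tag{2.2}
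$$
If $P$ is the momentum on the side of $m$, the corresponding pole is at $z=P^2/\langle l|P|m]$.

Every Feynman diagram vanishes at large $z$, by the usual power counting [1, 16]. In Feynman gauge, consider the part of the diagram through which $z$ flows.

- Fermion propagators, fermion vertices and external spinors are $O(1)$.
- Each gluon edge gives $O(1/z)$, through its propagator or its shifted polarization.
- Each purely gluonic vertex is at most $O(z)$.

A connected gluonic piece with $V$ such vertices has at least $V+1$ edges, so it is $O(1/z)$. There is at least one piece, because the shifted legs belong to different items.

The color-dressed amplitude is therefore the sum of its factorization terms, for any gauge group. In particular, two gluons of different groups are valid reference legs, although this choice was excluded in [4].

## 3. Recursive Relations for General Quivers

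### 3.1 The subamplitudes

A *cycle* is a cyclically ordered list of at least two distinct items. A *cactus* $T$ is a set of cycles with two properties:

- Each gluon lies on exactly one cycle.
- The graph that joins each item to the cycles containing it is a tree.

For example, $(1\,2)(2\,x)(2\,y)$ is a cactus on two lines $1,2$ and two gluons $x,y$.

To $T$ we associate an *auxiliary theory*, with one group $U(N)_F$ for each cycle $F$ and with $N$ large. A gluon $x\in F$ belongs to $U(N)_F$ and has color matrix $t_x$. A line transforms in the product of the fundamentals of all cycles through it. For product color states it defines a rank-one matrix $t_j=v_j\bar v_j$ in each of these groups. We put
$$
\operatorname{tr}(T)=\prod_{F\in T}\operatorname{tr}\Big(\prod_{x\in F}t_x\Big). \tag{3.1}
$$

Take a nonvanishing diagram of this theory and two items of $F$. The path between them meets each fermion line in at most one interval. If it entered another group through a line $j$, the tree property would force it to return through $j$, which is impossible. Hence *the path between two items of $F$ uses only gluons of $U(N)_F$ and lines of $F$*.

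The $U(N)_F$ part of the diagram is thus a connected tree on the items of $F$. The Fierz identity turns it into single traces, so
$$
\mathcal M_{\rm aux}=\sum_{T'}\operatorname{tr}(T')\,A(T'), \tag{3.2}
$$
where $T'$ runs over the reorderings of the cycles of $T$. This defines the subamplitude $A(T)$. It is gauge invariant and makes no reference to the physical quiver. With one line, $A\big((1\,\alpha)(1\,\beta)\big)$ is the OPP sum of [4].

### 3.2 The color decomposition

Root each cactus at line 1. The *child cycles* of a line are the cycles through it other than the one leading toward the root. A cactus belongs to $\mathcal B$ if every line obeys the following rule.

> A line $j$ charged under $G_a$ and $G_b$, with $a<b$, has at most two child cycles, $(j\,\alpha)$ and $(j\,\beta)$. The list $\alpha$ consists of items of $X_a$. The list $\beta$ consists of items of $X_b$, and its first item is not in $X_a$.

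Either cycle may be absent. A line charged under one group has only $\alpha$.

We describe the color factors by words. A *letter* is a gluon $x$ or a symbol $j\{u\}$, where $j$ is a line and $u$ is a word. A *word* is a product of letters, possibly empty. The item $x$ or $j$ is the *head* of the letter. All constructions are extended linearly.

Each letter has a value in the Lie algebra:
$$
\operatorname{val}(x)=t_x,\qquad
\operatorname{val}(j\{u\})=\sum_A t^A\;\bar v_j\,\rho_j(u)\,\rho_j(t^A)\,v_j. \tag{3.3}
$$
Here $\rho_j(e_1\cdots e_p)=\rho_j(\operatorname{val}e_1)\cdots\rho_j(\operatorname{val}e_p)$. Thus $j\{u\}$ is the line $j$ with the attachments $u$, followed by one free gluon.

For a word $u=e_1\cdots e_p$ we use three operations.

- The sum $\sum u'\otimes u''$ runs over the $2^p$ ways of *dealing* the letters into two subwords, keeping their order.
- The signed reverse is $\bar u=(-1)^pe_p\cdots e_1$.
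- The projection $\pi_Xu$ equals $u$ if the heads of $e_1,\dots,e_p$ all lie in $X$, and is zero otherwise.

None of these acts inside braces. We then define a multiplicative map $O$ and a linear map $\Pi_Y$ by
$$
O(x)=x,\qquad O(j\{u\})=\sum j\{u'\}\,\overline{u''},\qquad
\Pi_Y(u)=\sum\pi_Y(\overline{u'})\,u''. \tag{3.4}
$$

Given $T\in\mathcal B$, we assign a combination of words to each line, starting farthest from the root:
$$
W_j=\big[\pi_{X_a}O(\hat\alpha)\big]\,\big[\Pi_{X_a\cap X_b}\,\pi_{X_b}O(\hat\beta)\big]. \tag{3.5}
$$
The hat replaces each line $i$ in a list by the letter $i\{W_i\}$. An absent cycle gives the empty word.

Statement (I) is that the full amplitude is
$$
\boxed{\ \mathcal M=\sum_{T\in\mathcal B}C(T)\,A(T),\qquad C(T)=\bar v_1\,\rho_1(W_1)\,v_1.\ } \tag{3.6}
$$
The proof is in appendix B and uses only the color algebra.

The precise form of (II) is as follows. For any given sets $X_a$, there are groups and representations for which every expansion $\mathcal M=\sum_i c_iA_i$ has at least $|\mathcal B|$ terms. Here the $c_i$ are color tensors independent of momenta and helicities, and the $A_i$ carry no color. This is proved in appendix C.

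For a particular representation, such as the fundamental, Fierz identities can relate the $C(T)$ further. The same is true of the color factors in [9].

Table 1 compares the sizes of the bases. It includes the basis of size $(n-3)!\,(2k-2)/k!$ obtained in [9] from BCJ relations. That basis has momentum-dependent coefficients and lies outside (II), but it too is larger than $\mathcal B$ in all rows except the first.

| $k$ | $n_1,n_2$ | $n$ | Melia | BCJ-reduced | $\mathcal B$ |
|---|---|---|---|---|---|
| 2 | 1, 1 | 6 | 12 | 6 | 8 |
| 2 | 2, 2 | 8 | 360 | 120 | 108 |
| 3 | 2, 2 | 10 | 6720 | 3360 | 2688 |
| 2 | 3, 3 | 10 | 20160 | 5040 | 2304 |
| 2 | 4, 4 | 12 | 1814400 | 362880 | 72000 |

**Table 1.** Numbers of subamplitudes for two gauge groups.

### 3.3 The recursion

A cactus can be cut into two cacti in two ways.

- **Gluon cut.** Divide one cycle into two nonempty arcs, $F=(\mu\,\nu)$. Replace it by $(\mu\,P)$ and $(P\,\nu)$, where $P$ is a new gluon.
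- **Quark cut.** Choose a line $j$ and divide every cycle through it as $F=(j\,\mu_F\,\nu_F)$, allowing empty lists. The half of the line ending on $q_j$ receives the cycles $(j\,\mu_F)$, and the other half receives the cycles $(j\,\nu_F)$. Cycles with an empty list are dropped.

Each piece must have at least three legs. A *configuration* is a cut together with a helicity $h$ for the internal leg. A gluon cut gives two configurations and a quark cut gives one.

For the shift (2.2) and $n\ge4$, the recursive relation is
$$
\boxed{\ A(T)=\sum_{\substack{\text{cuts separating}\\ l\text{ from }m}}\ \sum_h
A(T_L;\hat l,\hat P^{h})\,\frac1{P^2}\,A(T_R;-\hat P^{-h},\hat m).\ } \tag{3.7}
$$

To prove it, apply the color-dressed relation of section 2 to the auxiliary theory. By the path property of section 3.1, a gluon of $U(N)_F$ separates the items of no cycle other than $F$. Likewise, a propagator on line $j$ splits only cycles through $j$.

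Now expand both factors as in (3.2), and sum over the internal colors using
$$
\sum_A\operatorname{tr}(\mu\,t^A)\operatorname{tr}(t^A\nu)=\operatorname{tr}(\mu\nu),\qquad
\sum_i(\bar v_j\,\mu_F)_i\,(\nu_F\,v_j)_i=\bar v_j\,\mu_F\nu_F\,v_j. \tag{3.8}
$$
Here a list stands for the product of its matrices. Each pair of trace structures produces one trace structure, with coefficient one. The pairs that produce $\operatorname{tr}(T)$ are exactly the cuts of $T$. The trace structures are independent for large $N$, so (3.7) follows.

In a cactus of $\mathcal B$, each line lies on at most three cycles. Cutting cannot increase this number, so the recursion closes on such cacti. Appendix A shows that the reference legs can always be chosen so that
$$
\#\,\text{configurations}\le 2(n-3)+\tfrac14(n-3)^2. \tag{3.9}
$$
The second term is absent when no line lies on three cycles. This is statement (III).

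### 3.4 An example of color factors

Take two lines charged under $G_1\times G_2$, a gluon $x$ of $G_1$ and a gluon $y$ of $G_2$. Write $e_u=2\{u\}$, and write $e$ when $u$ is empty. The eight terms of (3.6) are listed in table 2.

| $T$ | $W_1$ | $T$ | $W_1$ |
|---|---|---|---|
| $(1x2)(1y)$ | $x\,e\,y$ | $(1x2)(2y)$ | $x\,e_y$ |
| $(12x)(1y)$ | $e\,x\,y$ | $(12x)(2y)$ | $e_y\,x$ |
| $(12)(2x)(1y)$ | $(e_x-e\,x)\,y$ | $(12)(2x)(2y)$ | $e_{xy}-e_y\,x$ |
| $(1x)(1y2)$ | $x\,[y,e]$ | $(1y2)(2x)$ | $[y,e_x]$ |

**Table 2.** The decomposition for two pairs and one gluon of each group.

For $(12)(2x)(2y)$, for instance, we have $W_2=xy$ and
$$
O(e_{xy})=e_{xy}-e_y\,x-e_x\,y+e\,y\,x.
$$
The projection $\pi_{X_1}$ removes the last two terms. The color factor is
$$
C=(t^A)_1\,(t_xt_yt^A)_2-(t^At_x)_1\,(t_yt^A)_2,
$$
where $(\cdots)_j$ is the matrix element along line $j$.

### 3.5 Other gauge groups

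The rule of section 3.2 has a more general form. Give each line $j$ a list of sets of items $Z_1,\dots,Z_d$, called its *slots*, and put
$$
Y_s=Z_s\cap(Z_1\cup\cdots\cup Z_{s-1}).
$$
Allow at most one child cycle $(j\,w_s)$ for each slot. The items of $w_s$ must lie in $Z_s$, and its first item must lie outside $Y_s$. The first item thus determines the slot. Replace (3.5) by
$$
W_j=\prod_{s=1}^d\Pi_{Y_s}\pi_{Z_s}O(\hat w_s), \tag{3.10}
$$
with $s$ increasing from left to right.

Appendix B proves (3.6) whenever the slots satisfy three conditions.

- **(S1)** Each nonempty $Y_s$ lies in a single earlier slot. This is the running intersection property familiar from acyclic hypergraphs.
- **(S2)** If $j$ is charged under a non-abelian $G_a$, then $X_a$ lies in one slot of $j$. Every item sharing a $U(1)$ with $j$ lies in some slot of $j$.
- **(S3)** If a line $i$ lies in a slot $Z$ of another line, then $Z\setminus\{i\}$ is empty or lies in a slot of $i$.

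The quiver slots $(X_a,X_b)$ satisfy these conditions, and so do the following choices.

**(a) Abelian factors.** Add a slot $\{x\}$ for each item $x$ that shares only abelian factors with $j$. This covers the gauge interactions of the fermions of the unbroken standard model.

**(b) All lines charged under all $r$ simple groups.** Use the slots $(X_1,\dots,X_r)$.

**(c) Arbitrary charges.** Number the items, and let $Z_s$ consist of the first $s$ items. In this case we keep in $\mathcal B$ only the *admissible* cacti. These are the cacti in which the items of each cycle share a gauge factor, and a non-abelian one if the cycle has more than two items. All other $C(T)$ vanish, as shown in appendix B.4.

The recursion (3.7) applies in all three cases, and (II) holds in (b) and (c) when there are no abelian factors. The bound (3.9) is replaced by the exact count (A.1), since a line may now lie on more than three cycles.

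## 4. All MHV Amplitudes

An MHV amplitude has two negative-helicity legs, and hence at most two lines. With no lines it is the Parke–Taylor amplitude.

Otherwise, write each line in each cycle as the pair of legs $\bar q_j\,q_j$. The gluons then form runs $x_1\cdots x_p$ between a quark $q$ and the next antiquark $\bar q'$. The solution of (3.7) is
$$
A(T)=A_0\prod_{\text{runs}}\frac{\langle q\,\bar q'\rangle}{\langle q\,x_1\rangle\langle x_1x_2\rangle\cdots\langle x_p\,\bar q'\rangle}. \tag{4.1}
$$
For one line with a negative gluon $x$, and for two lines, the prefactor is respectively
$$
A_0=-\frac{\langle qx\rangle^3\langle\bar qx\rangle}{\langle q\bar q\rangle^2},\qquad
A_0=-\frac{\langle q_1q_2\rangle^2}{\langle q_1\bar q_1\rangle\langle q_2\bar q_2\rangle}. \tag{4.2}
$$
This product form is familiar from [4, 5, 7]. We derive it for cacti because it supplies the vertices of section 6.

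Without positive gluons, the one-line formula is (2.1). For two lines take $l=q_1$ and $m=\bar q_2$. The only nonzero configuration is
$$
\frac{\langle q_1\hat P\rangle^2}{\langle q_1\bar q_1\rangle}\,
\frac1{\langle\bar q_2q_2\rangle[\bar q_2q_2]}\,
\frac{[\hat P\bar q_2]^2}{[\bar q_2q_2]}.
$$
This equals (4.2), since $\langle q_1\hat P\rangle[\hat P\bar q_2]=\langle q_1q_2\rangle[q_2\bar q_2]$.

If there are positive gluons, let $m$ be the first one in some run. The leg $l$ before it is negative. Call the leg after it $m'$.

The two factors in (3.7) have three negative legs in total, so one factor must come from the second row of (2.1). That factor vanishes on the side of $l$, where all three $\tilde\lambda$ are proportional at the pole. On the side of $m$, the only two-particle cut is $(m,m')$.

At that pole $\lambda_{\hat m}=\gamma\lambda_{m'}$, with $\gamma=\langle lm\rangle/\langle lm'\rangle$. We choose $\lambda_{\hat P}=\lambda_{m'}$. The 3-point factor is then $[mm']/\gamma$, whether $m'$ is an antiquark or a gluon of either helicity. So $A(T)$ is the shifted amplitude without $m$, multiplied by
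$$
\frac{\langle lm'\rangle}{\langle lm\rangle\langle mm'\rangle}. \tag{4.3}
$$
The remaining spinors $\lambda$ are unchanged. Formula (4.1) obeys the same relation, which proves it by induction.

## 5. A 6-Point Next-to-MHV Amplitude

The cactus $(12)(2x)(2y)$ is the only entry of table 2 with a line on three cycles. We compute it for the helicities $x^-$ and $y^+$, writing $j,\bar j$ for $q_j,\bar q_j$.

Take $l=2$ and $m=y$. There are three configurations, all quark cuts of line 2. The quark $2$ is accompanied by $x$, by line 1, or by both. In the first two we normalize $[\hat Py]=1$, so that $\langle\bullet\,\hat P\rangle=\langle\bullet|P|y]$.

The first configuration is
$$
\frac{\langle2x\rangle^2}{\langle2\hat P\rangle}\,\frac1{\langle2x\rangle[2x]}\,
\frac{-\langle1\hat P\rangle^2}{\langle1\bar1\rangle\langle\hat P\hat y\rangle\langle\hat y\bar2\rangle},
$$
with $\langle\hat P\hat y\rangle=-s_{2xy}$ and $\langle\hat y\bar2\rangle=\langle\bar2|2+y|x]/[xy]$.

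The second is
$$
\frac{-\langle12\rangle^2}{\langle1\bar1\rangle\langle2\hat P\rangle}\,\frac1{s_{xy\bar2}}\,
\frac{\langle\hat Px\rangle^2}{\langle\hat P\hat y\rangle\langle\hat y\bar2\rangle},
$$
with $\langle\hat P\hat y\rangle=-\langle x\bar2\rangle[x\bar2]$ and $\langle\hat y\bar2\rangle=-\langle x\bar2\rangle\langle2|y+\bar2|x]/\langle2\hat P\rangle$.

The third is the factor (4.3) times a conjugate MHV amplitude,
$$
\frac{\langle2\bar2\rangle}{\langle2y\rangle\langle y\bar2\rangle}\,
\frac{-[\bar1\hat P]^2}{[1\bar1][\hat2x][x\hat P]},
$$
with $[\hat P\,\bullet]=\langle2|y+\bar2|\bullet]/\langle2\bar2\rangle$ and $[\hat2x]=\langle\bar2|2+y|x]/\langle\bar22\rangle$.

Their sum is
$$
\begin{aligned}
A={}&-\frac{\langle1|2+x|y]^2}{s_{2xy}\langle1\bar1\rangle[2x]\langle\bar2|2+y|x]}
-\frac{\langle12\rangle^2[\bar2y]^2}{s_{xy\bar2}\langle1\bar1\rangle[x\bar2]\langle2|y+\bar2|x]}\\
&-\frac{\langle2\bar2\rangle\langle2|y+\bar2|\bar1]^2}{\langle2y\rangle\langle y\bar2\rangle[1\bar1]\langle\bar2|2+y|x]\langle2|y+\bar2|x]}.
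\end{aligned}\tag{5.1}
$$

## 6. CSW Relations

An *MHV division* of $T$ is the result of successive cuts, with internal helicities, after which every piece is an MHV cactus. Sequences of cuts that give the same division are counted once. Any cut of a division may be made first, because the color contractions (3.8) can be done in any order.

For every cactus with at least two negative legs,
$$
A(T)=\sum_{\text{MHV divisions}}\ \prod_{\text{pieces}}A_{\rm MHV}\ \prod_{\text{cuts}}\frac1{P^2},\qquad \lambda_P=P|\eta], \tag{6.1}
$$
where $\eta$ is a generic spinor. Together with (3.6), this gives every tree amplitude without recursion. For one pair and two groups it is the rule suggested in [4].

We use the method of [15], by induction on the number of negative legs. With two such legs there is nothing to prove. Otherwise, shift every negative leg by $\tilde\lambda_i\to\tilde\lambda_i+zb_i\eta$, with generic $b_i$ satisfying $\sum_i b_i\lambda_i=0$.

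The left side vanishes at large $z$ by the power counting of section 2. On the right side the vertices do not depend on $z$. Every cut has an external negative leg on each side, so every propagator is shifted. The right side therefore vanishes at large $z$ as well.

By (3.8), a residue of the left side is a sum over helicities of products $A(T_L)A(T_R)$. A factor with only one negative leg vanishes. This includes the 3-point case, since the pole is then a zero of a square bracket. Both factors thus have at least two negative legs, and each has fewer than $T$.

At the pole, $P|\eta]=\hat P|\eta]$ is proportional to $\lambda_{\hat P}$, and its scale cancels between the two ends. The residue of the right side is then the product of the sums (6.1) for $T_L$ and $T_R$. By induction the residues agree, which proves (6.1).

## Appendix A. Number of Configurations and Subamplitudes

### A.1 Configurations

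For a purely gluonic cactus, adjacent reference legs give the usual $n-3$ cuts. Otherwise choose a cycle $F$ containing a line, and write its lines as $\bar q_j\,q_j$. Between a quark and the next antiquark the helicity changes from negative to positive. So there are consecutive legs $l^-,m^+$ in different items, and we take them as reference legs.

A cut separating $l$ from $m$ must break $F$ at the gap between them. Let $|F|$ be the number of items of $F$. A gluon cut has $|F|-1$ choices for the second gap. A quark cut must be on a line $j\in F$, and has $|F'|$ choices on each other cycle $F'$ through $j$. Two of these possibilities isolate $l$ or $m$ alone and are excluded. Hence
$$
\#\,\text{cuts}=|F|-3+\sum_{\text{lines }j\in F}\ \prod_{F'\ni j,\ F'\ne F}|F'|. \tag{A.1}
$$

Suppose each line lies on at most three cycles. The product is then $(1+a_j)(1+b_j)$, where $a_j,b_j\ge0$ count the other items on the remaining cycles through $j$. Counting legs gives
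$$
n\ge|F|+\sum_j(1+a_j+b_j).
$$
So there are at most $n-3+\sum_ja_jb_j$ cuts, of which at most $n-3$ are gluon cuts. Also $\sum_j(a_j+b_j)\le n-3$, which gives $\sum_ja_jb_j\le(n-3)^2/4$. Counting the gluon cuts twice proves (3.9).

### A.2 Subamplitudes

Let $R_{ab}$ be the exponential generating function for the allowed cacti rooted at a line charged under $G_a$ and $G_b$. Define $R_a$ in the same way for a line charged under $G_a$ only. Mark lines by $\zeta_{ab},\zeta_a$ and gluons by $\xi_a$, and put $U_a=\xi_a+R_a+\sum_{b\ne a}R_{ab}$.

The list $\alpha$ contributes $1/(1-U_a)$. The list $\beta$ contributes $1+(U_b-R_{ab})/(1-U_b)$. For any quiver, therefore,
$$
R_{ab}=\frac{\zeta_{ab}\,(1-R_{ab})}{(1-U_a)(1-U_b)},\qquad R_a=\frac{\zeta_a}{1-U_a}. \tag{A.2}
$$

If all lines are charged under all $r$ groups, the same counting gives
$$
R=\zeta\,\Phi(R),\qquad \Phi(R)=(1-R)^{r-1}\prod_{a=1}^r(1-\xi_a-R)^{-1}.
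$$
Let $g=\sum_an_a=n-2k$. The coefficient of $\prod_a\xi_a^{n_a}/n_a!$ in $\Phi^k$ is $(1-R)^{-k-g}\prod_a(k)_{n_a}$. With the label of the root fixed, Lagrange inversion gives
$$
|\mathcal B|=\frac{(k-1)!}{k}\binom{2k+g-2}{k-1}\prod_a(k)_{n_a}
=\frac{(n-2)!}{k!}\,\frac{\prod_a(k)_{n_a}}{(k)_g}. \tag{A.3}
$$
For $r=2$ this is (1.1).

## Appendix B. Proof of the Color Decomposition

We work with any slots satisfying (S1)–(S3), and fix the external color vectors.

For linear maps on words, define $(f*g)(u)=\sum f(u')g(u'')$. This product is associative. Its unit is $\epsilon=\pi_\emptyset$, which keeps only the empty word. Pairing terms according to where the first letter is dealt shows that
$$
\sum\overline{u'}\,u''=\epsilon(u),\qquad
\Pi_Y(e\,u)=0\quad\text{if the head of }e\text{ lies in }Y. \tag{B.1}
$$
Pairing on the last letter gives $\sum u'\,\overline{u''}=\epsilon(u)$. Thus $\bar\pi_Y(u)=\pi_Y(\bar u)$ is the $*$-inverse of $\pi_Y$, and $\Pi_Y\pi_Z=\bar\pi_Y*\pi_Z$ for $Y\subset Z$.

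### B.1 Reduction to words

Split the four-gluon vertices into cubic color structures. Then $\mathcal M=\sum_\Gamma c(\Gamma)D(\Gamma)$, where the kinematic factors $D(\Gamma)$ do not depend on the groups or representations.

Root $\Gamma$ at line 1. Every subdiagram with one free gluon is a combination of nested commutators of the values (3.3). This follows by induction on its size. A three-gluon vertex is a commutator. If the free gluon ends on a line, it can be moved past each later attachment $H$ by the invariance identity
$$
\sum_At^A\otimes t^AH=\sum_At^A\otimes Ht^A+\sum_A[H,t^A]\otimes t^A.
$$
The last term is a commutator of two smaller subdiagrams.

Hence $c(\Gamma)$ is a combination of the factors $c(u)=\bar v_1\rho_1(u)v_1$, where $u$ contains every other item once. The coefficients are the same in every theory, including the auxiliary ones.

Let $f_T(u)$ be the coefficient of $\operatorname{tr}(T)$ in $c(u)$, evaluated in the auxiliary theory of $T$. Then
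$$
\mathcal M=\sum_uc(u)D(u),\qquad A(T)=\sum_uf_T(u)D(u),
$$
with the same functions $D(u)$. It remains to prove
$$
c(u)=\sum_{T\in\mathcal B}f_T(u)\,C(T). \tag{B.2}
$$

### B.2 The coefficients

Define $f_\tau$ in the same way for a cactus $\tau$ rooted at any line $j$. It vanishes on words with the wrong items, and it is $\epsilon$ if $\tau$ has no cycles.

From now on a list $w$ includes the cacti $\tau_i$ hanging from its lines. We write $f_w$ for $f_\tau$ when $(j\,w)$ is the only child cycle of the root. A generator acts on a tensor product as a sum over the factors, so
$$
f_\tau=f_{w_1}*\cdots*f_{w_d}. \tag{B.3}
$$

Next consider a line $i$ on the cycle $F=(j\,w)$, and the $U(N)_F$ component of $\operatorname{val}(i\{u\})$. Deal $u$ into the letters $u''$ acting on the index $F$ and the letters $u'$ acting on the other indices of $i$. By $\sum_At^A\operatorname{tr}(t^AM)=M$, the matrix in $U(N)_F$ is $t_i$ followed by the matrices of $u''$. The letters $u'$ supply the traces of $\tau_i$. Iterating, we find
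$$
f_w(u)=\big(w,\varphi(u)\big),\qquad \varphi(x)=x,\qquad \varphi(i\{u\})=\sum i\{u'\}\,\varphi(u''), \tag{B.4}
$$
with $\varphi$ multiplicative. The pairing $(w,v)$ equals $\prod_if_{\tau_i}(u_i)$ if $v$ is the list $w$ with each line $i$ replaced by a letter $i\{u_i\}$. It vanishes otherwise.

The maps $O$ and $\varphi$ are inverse. By induction on the number of items and (B.1),
$$
O\varphi(i\{u\})=\sum i\{u'\}\,\overline{u''}\,u'''=i\{u\}. \tag{B.5}
$$
Both maps preserve the finite-dimensional space of words with given items, so $\varphi O$ is also the identity.

### B.3 Summing over the basis

For each line define
$$
Q_j=(\bar\pi_{Y_1}*\pi_{Z_1})*\cdots*(\bar\pi_{Y_d}*\pi_{Z_d}).
$$
For a quiver this is $\pi_{X_a}*\bar\pi_{X_a\cap X_b}*\pi_{X_b}$, a multiplicative form of inclusion and exclusion. It has three properties.

*(i) $Q_j$ commutes with dealing.* This holds for $\pi_X$ and $\bar\pi_X$. It passes to $*$-products, because dealing into four subwords is symmetric in the subwords.

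*(ii) $\pi_{Z_s}Q_j=\pi_{Z_s}$ for every slot.* Each factor after the $s$-th is projected to $\epsilon$, since $Z_s\cap Y_{s'}=Z_s\cap Z_{s'}$ for $s'>s$. On the product of the earlier factors, $\pi_{Z_s}$ acts as $\pi_{Y_s}$. By (S1) and induction on $s$, the result is $\pi_{Y_s}$. This cancels $\bar\pi_{Y_s}$ and leaves $\pi_{Z_s}$.

*(iii) $\rho_jQ_j=\rho_j$.* Different gauge factors commute. So $\rho_j$ is the $*$-product of the maps $\rho_j^a$ that keep only the $G_a$ component of each value. By (i) we may treat each factor separately.

For a non-abelian factor we have $\rho_j^a=\rho_j^a\pi_{X_a}$, and the claim follows from (S2) and (ii). For an abelian factor the values commute, so $\rho_j^aQ_j$ is multiplicative. The claim then follows from (S2), because $Q_j$ fixes every letter whose head lies in a slot.

Let $\mathcal N$ be the two-sided ideal generated by all $i\{v\}$ with $\rho_i(v)=0$, where $v$ is a combination of words. We write $\equiv$ for equality modulo $\mathcal N$. Every $\rho_j$ annihilates $\mathcal N$. Dealing an element of $\mathcal N$ puts one of the two subwords in $\mathcal N$. Hence $\mathcal N$ is preserved by $\pi_X$, by $\Pi_Y$ and by $v\mapsto O(i\{v\})$.

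Write $W(\tau)$ for the expression (3.10) at the root $j$ of $\tau$. For a word $u$ on distinct items other than $j$, we claim that
$$
\sum_\tau f_\tau(u)\,W(\tau)\equiv Q_j(u), \tag{B.6}
$$
where $\tau$ runs over the cacti rooted at $j$ that obey the slot rule. We use induction on the number of items of $u$.

Fix a slot $Z$ of $j$. For a line $i\in Z$ and a word $v$ not containing $i$, properties (i)–(iii) and (S3) give
$$
\pi_ZO(i\{Q_iv\})=\sum i\{Q_iv'\}\,\overline{\pi_ZQ_iv''}
\equiv\sum i\{v'\}\,\overline{\pi_Zv''}=\pi_ZO(i\{v\}). \tag{B.7}
$$
For $i\notin Z$ both ends of this equation vanish.

Now sum $f_w(u)\,\pi_ZO(\hat w)$ over all lists $w$ with allowed hanging cacti, imposing no condition on $w$ itself. By (B.4) and the induction hypothesis, the sum is obtained from $\varphi(u)$ by replacing each letter $i\{v\}$ with $i\{Q_iv\}$ and applying $\pi_ZO$. Equations (B.7) and (B.5) then give
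$$
\sum_wf_w(u)\,\pi_ZO(\hat w)\equiv\pi_ZO\varphi(u)=\pi_Zu. \tag{B.8}
$$
Lists with an item outside $Z$ contribute zero.

Take $Z=Z_s$ and apply $\Pi_{Y_s}$. Every term of $O(\hat w)$ begins with a letter whose head is the first item of $w$. By (B.1), the lists beginning in $Y_s$ drop out. Only the lists allowed in slot $s$ remain, and their sum is $(\bar\pi_{Y_s}*\pi_{Z_s})(u)$ modulo $\mathcal N$. Multiplying over the slots with (B.3) proves (B.6).

Finally, apply $\rho_1$ to (B.6) for $j=1$. Property (iii) gives (B.2), and hence (3.6).

### B.4 The vanishing terms in case (c)

In this case every term of $\pi_{Z_s}O(\hat w_s)$ has the form $e\,v$. The head of $e$ is the $s$-th item, and $v=v_1\cdots v_p$ has all its heads in $Y_s$. Therefore
$$
\Pi_{Y_s}(e\,v)=\sum\overline{v'}\,e\,v''=[\cdots[[e,v_1],v_2],\dots,v_p].
$$
So the factor $L$ that a cycle $(j\,w)$ contributes to $W_j$ is a combination of nested commutators. Each of them has all the items of $w$ among its heads.

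Enlarge $\mathcal N$ by the nested commutators of two or more letters whose heads share no non-abelian group. Such a commutator has value zero. Any nested commutator is dealt like a single letter, so the closure properties of $\mathcal N$ persist.

If $(j\,w)$ is not admissible, then $\rho_j(L)=0$. For $j=1$ this gives $C(T)=0$. For $j\ne1$, the factor $L$ lies either inside or outside the braces in each term of $O(j\{W_j\})$.

- If it lies inside, that letter belongs to $\mathcal N$.
- If it lies outside, it enters a nested commutator of the parent cycle. The heads of this commutator include $j$ and all of $w$, so it belongs to $\mathcal N$.

The factor of the parent cycle is thus in $\mathcal N$, and so is every $W$ nearer the root. Hence $C(T)=0$.

## Appendix C. Proof of Minimality

We show that the $A(T)$ with $T\in\mathcal B$ are linearly independent, and that each is a color component of $\mathcal M$ in one fixed theory.

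### C.1 Independence of the coefficients

We claim that $f_\tau(W(\sigma))=\delta_{\tau\sigma}$ for cacti obeying the slot rule. Let $\tau$ have the lists $w_s$, and let $\sigma$ have the lists $y_s$. Write $W(\sigma)=L_1\cdots L_d$ as in (3.10).

By (B.3), the letters of each $L_s$ are dealt among the functionals $f_{w_{s'}}$. By (B.4), we have $f_{w_{s'}}=f_{w_{s'}}\pi_{Z_{s'}}$. This functional also annihilates any word whose first head lies in an earlier slot.

The second fact prevents $f_{w_{s'}}$ from receiving letters of $L_s$ with $s<s'$. For $s>s'$, the map $\Pi_{Y_s}\pi_{Z_s}$ commutes with dealing and is projected to $\epsilon$ by $\pi_{Z_{s'}}$. The terms in which $f_{w_{s'}}$ receives letters of such an $L_s$ therefore cancel. It follows that
$$
f_\tau(W(\sigma))=\prod_sf_{w_s}(L_s)=\prod_sf_{w_s}\big(O(\hat y_s)\big)=\prod_s(w_s,\hat y_s).
$$
In the second step, the other terms of $\Pi_{Y_s}$ drop out because they begin in $Y_s$. The third step uses that $\varphi O$ is the identity. The last expression is $\delta_{\tau\sigma}$ by induction on the number of items. Hence the $f_T$ are linearly independent.

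### C.2 Independence of the subamplitudes

Let $f$ be a constant linear combination of cactus coefficients $f_T$, viewed as a function on cubic diagrams. Suppose the corresponding combination of subamplitudes vanishes for all momenta and gluon helicities. We show that $f(\Gamma)=0$ for every $\Gamma$, by induction on $n$.

For $n=3$ this is immediate. For $n=4$, the residue in the channel of $\Gamma$ is $f(\Gamma)$ times a product of two amplitudes (2.1). That product is nonzero for suitable helicities.

For $n\ge5$, choose two external legs that meet at a vertex of $\Gamma$. By (3.8), the residue in their channel is a 3-point amplitude times a combination of $(n-1)$-point subamplitudes. The function belonging to this combination is the restriction of $f$ to the diagrams containing that vertex.

By choosing the external helicities and the branch $\langle ij\rangle=0$ or $[ij]=0$, we can isolate each allowed helicity of the internal leg. The remaining momenta are generic. So the lower combination vanishes identically, and induction gives $f(\Gamma)=0$.

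With C.1, this proves that the $A(T)$, $T\in\mathcal B$, are linearly independent.

### C.3 A theory that needs every term

Take $G_a=SU(N)$ with $N$ large. Let each line carry the tensor power $V^{\otimes p}$ of the fundamental of every group under which it is charged. For a quiver, and in case (b), $p=2$ suffices. In case (c) take $p=n$.

Fix $T\in\mathcal B$. Assign to each cycle a group under which all its items are charged. For a quiver and in case (b), use the group of its slot, so that a line lies on at most two cycles of any one group. Give each cycle through a line its own tensor index on that line.

Now choose the external colors as follows.

- Each link between consecutive items of a cycle receives its own color value. The gluon matrices are then off-diagonal matrix units, and so are traceless.
- Each unused index receives a further value, the same on the quark and the antiquark.

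Apply the $SU(N)$ Fierz identity to any diagram. A $1/N$ term divides the items into two sets with no color flowing between them. Such a term vanishes because $T$ is connected.

Among the remaining terms, only those with exactly the traces of $T$ survive. They are the terms that define $f_T$ in the auxiliary theory, up to a common power of the couplings. This color component of $\mathcal M$ is therefore a nonzero constant times $A(T)$.

If $\mathcal M=\sum_ic_iA_i$ with constant tensors $c_i$, every $A(T)$ with $T\in\mathcal B$ thus lies in the span of the $A_i$. By C.2 the sum has at least $|\mathcal B|$ terms. This proves (II).
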